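\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dmax}{\delta_{\rm max}}
\newcommand{\FMP}{{\rm FMP}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Elementary proofs for integral polytopes\\ related to Edmonds' problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The blow-ups of a linear symbolic matrix $A=\sum_{k=1}^m A_kx_k$ define a
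hierarchy of polytopes
$\cP(A)\subseteq\cP^{\leq2}(A)\subseteq\cdots=\cQ(A)$.
Hirai proved that every level is integral and that
$\frac12\cQ(A)\subseteq\cP(A)$. For rank-2 skew-symmetric $A_k$, he also
proved $\cP^{\leq 2}(A)=\cQ(A)$ and $\frac23\cQ(A)\subseteq\cP(A)$.
We give short proofs of all four theorems, over an arbitrary field, which use
no skew field and no result on noncommutative rank or matroid matching.
Integrality comes from a cyclic symmetry of the adjugate of a blow-up.
The factor $1/2$ comes from the product rule for derivatives.
The last two theorems both come from one edge-coloring of a union of cycles.
\end{abstract}

\noindent
Keywords: Edmonds' problem, blow-up, regularity lemma, integrality gap,
fractional linear matroid matching\\

\noindent
MSC-classifications: 52B12, 15A15

\section{Introduction}

In {\em Edmonds' problem}~\cite{Edmonds}, one is given matrices
$A_1,\ldots,A_m\in\KK^{n\times n}$ over a field $\KK$ and seeks the rank of
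\begin{equation}\label{eqn:A}
A=\sum_{k=1}^m A_kx_k
\end{equation}
over $\KK(x_1,\ldots,x_m)$. Replacing each $x_k$ by a $d\times d$ matrix of
indeterminates gives the {\em blow-up} $A^{\{d\}}$. The largest value of
$\frac1d\rk A^{\{d\}}$ is the {\em noncommutative rank} of
$A$~\cite{IQS17}, a relaxation of the rank that can be computed in
deterministic polynomial time~\cite{GGOW,HamadaHirai,IQS18}.

This relaxation has a polyhedral form~\cite{Hirai,HIOS}. The monomials in the
subdeterminants of $A$ span a polytope $\cP(A)$. The $d$-th blow-ups of the
submatrices span, after a projection, a polytope $\cP^d(A)$. Using all sizes
up to $d$ gives $\cP^{\leq d}(A)$, and using all sizes gives $\cQ(A)$.
Hirai~\cite{Hirai} proved that this hierarchy consists of integral polytopes,
and proved three further theorems comparing its levels.

The purpose of this paper is to derive these four theorems from textbook
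linear algebra. We describe the earlier proofs and what replaces them.
\begin{itemize}
\item {\em Integrality} (Theorem~\ref{thm:integrality}). The proof
in~\cite{Hirai}, following Derksen and Makam~\cite{DM18}, starts from the
theorem that generic matrices generate a division algebra. It then compares
ordinary and Dieudonn\'e determinants through the Bruhat decomposition.
We instead take one block of the adjugate of a blow-up, inspect its leading
terms, and apply Jacobi's identity.

\item {\em The gap $1/2$} (Theorem~\ref{thm:half}). The proof
in~\cite{Hirai} adapts the perturbation argument of Bl\"aser, Jindal, and
Pandey~\cite{BJP} to the Smith--McMillan form of a generic specialization,
and then uses the dual formula of~\cite{HIOS}. We keep the Smith--McMillan
form, but take it for the symbolic matrix itself and differentiate it.
This factorizes every blow-up, and the bound is read off from the factors.

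\item {\em The second level and the gap $2/3$} in the rank-2 skew-symmetric
case (Theorems~\ref{thm:second} and~\ref{thm:twothirds}). These have separate
proofs in~\cite{Hirai}, which rely on the duality theory of~\cite{HIOS},
exchange properties of bimatroids, the second blow-up theorem of Oki and
Soma~\cite{OkiSoma}, and the description of extreme fractional matchings by
Chang, Llewellyn, and Vande Vate~\cite{CLV}. We prove the needed part of that
description by a short count, and obtain both theorems from a single
3-edge-coloring.
\end{itemize}
Iwamasa~\cite{Iwamasa} recently showed that the hierarchy stops at level $r$
whenever all $A_k$ have rank at most $r$. His proof uses division algebras
and Dieudonn\'e determinants, and we do not recover this generalization.

Section~\ref{sec:pre} gives the definitions and states all the standard facts
that we use. Section~\ref{sec:results} contains the theorems and their proofs,
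with remarks on the origin of the ideas.

\section{Preliminaries}\label{sec:pre}

Let $[n]:=\{1,\ldots,n\}$. We write $\one$ for the all-one vector, $\one_k$
for the $k$-th unit vector, and $\one_E:=\sum_{k\in E}\one_k$. The submatrix
of $M$ with rows $I$ and columns $J$ is $M[I,J]$. The empty matrix has
determinant~$1$.

\subsection{Integral polytopes}

The support function of a polytope $\cP\subseteq\RR^m$ is
$f_{\cP}(c):=\max\{c^\top y\mid y\in\cP\}$, with value $-\infty$ if $\cP$ is
empty. For two polytopes, $\cP\subseteq\cP'$ holds if and only if
$f_{\cP}\leq f_{\cP'}$ on $\ZZ^m$. A polytope is {\em integral} if all its
extreme points lie in $\ZZ^m$.

\begin{Lem}[{Edmonds--Giles; see \cite[Corollary 22.1a]{Schrijver}}]
\label{lem:EG}
If a rational polytope $\cP$ satisfies $f_{\cP}(c)\in\ZZ$ for all
$c\in\ZZ^m$, then it is integral.
\end{Lem}

\subsection{Degree of subdeterminants}

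For a nonsingular matrix $M$, let $\adj M:=(\det M)M^{-1}$ be its adjugate.
{\em Jacobi's identity}~\cite[Section 0.8.4]{HornJohnson} states that
\begin{equation}\label{eqn:Jacobi}
\det\,(\adj M)[I,J]=\pm(\det M)^{|I|-1}\det M[\bar J,\bar I]
\qquad(|I|=|J|),
\end{equation}
where the bar denotes the complement.

Let $\FF$ be a field. On $\FF(t)$, the symbol $\deg$ always means the degree
in $t$, with $\deg(\varphi/\psi)=\deg\varphi-\deg\psi$ and $\deg0=-\infty$.
For a matrix $M$ over $\FF(t)$, let $\dmax(M)$ be the largest degree of a
subdeterminant of $M$, the empty one included. The Cauchy--Binet formula gives
\begin{equation}\label{eqn:CB}
\dmax(MN)\leq\dmax(M)+\dmax(N).
\end{equation}
A matrix $M$ is {\em proper} if its entries have degree at most $0$. In this
case $\dmax(M)=0$. Gaussian elimination, always pivoting on an entry of
largest degree, gives the following normal form.

\begin{Lem}[{Smith--McMillan form; see \cite[Section 5.1.2]{Murota}}]
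\label{lem:SM}
Every matrix in $\FF(t)^{n\times n}$ can be written as $SDT$, where
$S,T,S^{-1},T^{-1}$ are proper and $D=\diag(t^{\alpha_1},\ldots,t^{\alpha_n})$
with $\alpha_1\geq\cdots\geq\alpha_n$ in $\ZZ\cup\{-\infty\}$ and
$t^{-\infty}:=0$.
\end{Lem}

\subsection{Blow-ups and their polytopes}

We use the notation of~\cite{Hirai}. Consider a matrix
\begin{equation}\label{eqn:B}
B=\sum_{k=1}^mB_kx_k\qquad(B_k\in\KK(t)^{n\times n}).
\end{equation}
Its $d$-th blow-up is $B^{\{d\}}:=\sum_kB_k\otimes X_k$, where the
$X_k=(x_{k,ij})$ are $d\times d$ matrices of new commuting indeterminates.
For a polynomial in these indeterminates, $\supp$ denotes the set of exponent
vectors $e=(e_{k,ij})$ of its monomials. Let $\proj_d(e)\in\RR^m$ have $k$-th
coordinate $\frac1d\sum_{i,j}e_{k,ij}$. For $A$ in~\eqref{eqn:A}, put
\begin{align*}
\cP^d_\ell(A)&:=\Conv\bigcup_{|I|=|J|=\ell}
   \proj_d\bigl(\supp\det A[I,J]^{\{d\}}\bigr),&
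\cP^d(A)&:=\Conv\bigcup_{\ell=0}^n\cP^d_\ell(A),\\
\cP^{\leq d}(A)&:=\Conv\bigcup_{s=1}^d\cP^s(A),&
\cQ(A)&:=\Conv\bigcup_{d=1}^\infty\cP^d(A),
\end{align*}
and $\cP(A):=\cP^1(A)$.

For $c\in\ZZ^m$, let $A[c]:=\sum_kt^{c_k}A_kx_k$. Passing from $A$ to $A[c]$
multiplies the monomial with exponent $e$ by $t^{d\,c^\top\proj_d(e)}$.
Therefore
\begin{equation}\label{eqn:support}
f_{\cP^d_\ell(A)}(c)=\frac1d\max_{|I|=|J|=\ell}\deg\det\,(A[c])[I,J]^{\{d\}}.
\end{equation}
The determinants on the right are subdeterminants of $A[c]^{\{d\}}$, and so
\begin{equation}\label{eqn:bound}
f_{\cP^d(A)}(c)\leq\frac1d\,\dmax(A[c]^{\{d\}}),\qquad
f_{\cP(A)}(c)=\dmax(A[c]).
\end{equation}

\section{Results}\label{sec:results}

\subsection{Polyhedral regularity lemma}

We begin with the integrality of the hierarchy.

\begin{Thm}[{\cite[Theorem 3.1]{Hirai}}]\label{thm:integrality}
For all $d\geq1$ and $0\leq\ell\leq n$, the polytopes $\cP^d_\ell(A)$,
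$\cP^d(A)$, and $\cP^{\leq d}(A)$ are integral.
\end{Thm}

These polytopes lie in $[0,n]^m$, which has finitely many integer points.
Hence the chain $\cP(A)\subseteq\cP^{\leq2}(A)\subseteq\cdots$ reaches
$\cQ(A)$ after finitely many steps, and $\cQ(A)$ is an integral polytope as
well, as first shown in~\cite{HIOS}. (The explicit level $n-1$ quoted
in~\cite{Hirai} is an earlier result~\cite{DM17,HiraiIkeda}, which we neither
use nor reprove.)

\paragraph{Proof of Theorem~\ref{thm:integrality}.}
The convex hull of finitely many integral polytopes is integral, so we need
only treat a nonempty $\cP^d_\ell(A)$. By Lemma~\ref{lem:EG}
and~\eqref{eqn:support}, the theorem reduces, as in~\cite{Hirai}, to the
following statement.

\begin{Lem}\label{lem:divisible}
If $B$ is as in~\eqref{eqn:B} and $B^{\{d\}}$ is nonsingular, then $d$ divides
$\deg\det B^{\{d\}}$.
\end{Lem}

To prove it, index the rows and columns of $X_k$ by $\ZZ/d\ZZ$, and let $R$ be
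the polynomial ring over $\KK$ in $t$ and the $x_{k,ij}$. Define the
{\em height} of $x_{k,ij}$ as the representative of $i-j$ in
$\{0,\ldots,d-1\}$. The height of $t$ is $0$, and the height of a monomial is
the sum, in $\ZZ$, of the heights of its factors. Heights are preserved by the
$\KK[t]$-automorphism
\[
\sigma:R\to R,\qquad x_{k,ij}\mapsto x_{k,i+1,j+1}.
\]
Call a matrix $Z\in R^{d\times d}$ {\em cyclic} if, for all $i,j\in\ZZ/d\ZZ$,
\begin{itemize}
\item[(C1)] $\sigma(Z_{ij})=Z_{i+1,j+1}$, and
\item[(C2)] every monomial of $Z_{ij}$ has height congruent to $i-j$ modulo
$d$.
\end{itemize}

\begin{Lem}\label{lem:cyclic}
If $Z$ is cyclic and nonzero, then $\det Z\neq0$ and $d$ divides $\deg\det Z$.
\end{Lem}

\begin{proof}
Let $t^\alpha Y$ be the leading term of $Z$ as a polynomial in $t$. Then $Y$ is
cyclic and nonzero. It is enough to show $\det Y\neq0$, since then
$\deg\det Z=d\alpha$.

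Let $h$ be the largest height of a monomial occurring in $Y$, and obtain $Y'$
from $Y$ by keeping only the terms of height $h$. By (C2), $Y'_{ij}=0$ unless
$i-j\equiv h$. By (C1), $\sigma$ cyclically permutes the $d$ entries $Y'_{ij}$
with $i-j\equiv h$. One of them is nonzero, hence all are. Thus $Y'$ has
exactly one nonzero entry in each row and column, and $\det Y'\neq0$.
Finally, $\det Y'$ is the part of $\det Y$ of height $dh$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:divisible}]
We use induction on $n$, the case $n=0$ being trivial. Multiplying $B$ by a
nonzero $\psi\in\KK[t]$ adds $nd\deg\psi$ to the degree in question. So we may
assume that $M:=B^{\{d\}}$ has entries in $R$. Its entry in row $(p,i)$ and
column $(q,j)$ is $\sum_k(B_k)_{pq}\,x_{k,ij}$, and hence its $n^2$ blocks are
cyclic.

The blocks of $\adj M$ are cyclic too. Indeed, (C1) for all blocks says that
$\sigma$ acts on the matrix as conjugation by the permutation
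$(p,i)\mapsto(p,i+1)$, and $\adj$ commutes with both $\sigma$ and conjugation.
For (C2), note that the height of any monomial in a minor of $M$ is congruent
to the sum of the second indices of its rows minus that of its columns. The
$((p,i),(q,j))$-entry of $\adj M$ is, up to sign, the minor omitting row
$(q,j)$ and column $(p,i)$. For this minor the difference is $i-j$.

Choose a nonzero block $Z$ of $\adj M$, say in position $(p,q)$. Let $B'$ be
$B$ with row $q$ and column $p$ deleted. By~\eqref{eqn:Jacobi},
\[
\det Z=\pm(\det M)^{d-1}\det\,(B')^{\{d\}}.
\]
By Lemma~\ref{lem:cyclic}, the left side is nonzero and has degree divisible
by $d$. Thus $(B')^{\{d\}}$ is nonsingular, and by induction its determinant
also has degree divisible by $d$. Therefore $d$ divides $(d-1)\deg\det M$, and
hence $\deg\det M$.
\end{proof}

\begin{Rem}
The regularity lemma $\rk A^{\{d\}}\in d\ZZ$ of Ivanyos, Qiao, and
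Subrahmanyam~\cite{IQS17} was not used, and it follows: if $B=tA+Y$ for an
$n\times n$ matrix $Y$ of new indeterminates, then
$\deg\det B^{\{d\}}=\rk A^{\{d\}}$. Lemma~\ref{lem:cyclic} takes the place of
Amitsur's theorem on generic matrices~\cite{Amitsur}, which
underlies~\cite{DM18,Hirai}. Its proof is a matrix version of the classical
leading-term argument for twisted polynomial rings. The same idea lies behind
the cyclic division algebras used in~\cite{IQS17}.
\end{Rem}

\subsection{Integrality gap}

Next we compare the two ends of the hierarchy.

\begin{Thm}[{\cite[Theorem 3.5]{Hirai}}]\label{thm:half}
$\displaystyle\frac12\cQ(A)\subseteq\cP(A)$.
\end{Thm}

In view of~\eqref{eqn:bound}, the case $B=A[c]$ of the next inequality gives
$\cP^d(A)\subseteq2\cP(A)$ for every $d$, which proves
Theorem~\ref{thm:half}.

\begin{Thm}\label{thm:degree}
Every matrix $B$ as in~\eqref{eqn:B} and every $d\geq1$ satisfy
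\[
\dmax(B^{\{d\}})\leq2d\,\dmax(B).
\]
\end{Thm}

This also contains the bound $\varDelta_{\rm max}(B)\leq2\dmax(B)$
of~\cite[Theorem 3.6]{Hirai}, since $\varDelta_{\rm max}(B)$ there is the
maximum of $\frac1d\deg\det B[I,J]^{\{d\}}$ over all $d,I,J$.

\paragraph{Proof of Theorem~\ref{thm:degree}.}
Write $B=SDT$ as in Lemma~\ref{lem:SM}, with $\FF=\KK(x_1,\ldots,x_m)$.
Apply the formal derivative $\partial_k:=\partial/\partial x_k$. Since $D$ does
not involve $x_k$, we get
\[
B_k=(\partial_kS)\,D\,T+S\,D\,(\partial_kT).
\]
With $S':=\sum_k\partial_kS\otimes X_k$ and
$T':=\sum_k\partial_kT\otimes X_k$, it follows that
\begin{equation}\label{eqn:factor}
B^{\{d\}}=
\begin{pmatrix}S'&S\otimes I_d\end{pmatrix}
\begin{pmatrix}D\otimes I_d&O\\O&D\otimes I_d\end{pmatrix}
\begin{pmatrix}T\otimes I_d\\T'\end{pmatrix}.
\end{equation}
By the quotient rule, $\partial_k$ does not increase the degree in $t$. So the
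two outer factors are proper. The middle factor is diagonal and consists of
$2d$ copies of each diagonal entry of $D$. Applying~\eqref{eqn:CB}
to~\eqref{eqn:factor} and then to $D=S^{-1}BT^{-1}$, we obtain
$\dmax(B^{\{d\}})\leq2d\,\dmax(D)\leq2d\,\dmax(B)$. \qed

\begin{Rem}
The formula for $B_k$ is a weighted form of a familiar fact: every member of a
matrix space maps the kernel of a generic member into its image. This fact
goes back to Flanders~\cite{Flanders}, and gives the unweighted factor $2$ of
Fortin and Reutenauer~\cite{FR}.

Keeping track of sizes gives a sharper inclusion. By Cauchy--Binet, the
largest degree of an $s\times s$ minor of $B$ is $\alpha_1+\cdots+\alpha_s$.
By~\eqref{eqn:factor}, an $\ell d\times\ell d$ minor of $B^{\{d\}}$ has degree
at most $d$ times the sum of the first $\ell$ terms of
$\alpha_1,\alpha_1,\alpha_2,\alpha_2,\ldots$. Thus~\eqref{eqn:support} yields
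\[
\cP^d_\ell(A)\subseteq
\cP^1_{\lceil\ell/2\rceil}(A)+\cP^1_{\lfloor\ell/2\rfloor}(A),
\]
where $+$ is the Minkowski sum.
\end{Rem}

\subsection{Rank-2 skew-symmetric matrices}

Let $L=(L_1,\ldots,L_m)$ be a family of 2-dimensional subspaces of $\KK^n$,
let $u_k,v_k$ be a basis of $L_k$, and consider
\[
A_L:=\sum_{k=1}^mA_kx_k,\qquad A_k:=u_kv_k^\top-v_ku_k^\top.
\]
This is Lov\'asz's matrix for linear matroid matching~\cite{Lovasz}. A change
of basis of $L_k$ multiplies $A_k$ by a nonzero scalar and changes none of our
polytopes. We therefore choose the bases freely in each argument.

\begin{Thm}[{\cite[Theorem 3.13]{Hirai}}]\label{thm:second}
$\cP^2(A_L)=\cP^{\leq2}(A_L)=\cQ(A_L)$.
\end{Thm}

\begin{Thm}[{\cite[Theorem 3.14]{Hirai}}]\label{thm:twothirds}
$\displaystyle\frac23\cQ(A_L)\subseteq\cP(A_L)$.
\end{Thm}

For a subspace $V\subseteq\KK^n$, define $a(V)\in\{0,1,2\}^m$ by
$a(V)_k:=\dim(L_k\cap V)$. Vande Vate's {\em fractional matroid matching
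polytope}~\cite{VandeVate} is
\[
\FMP(L):=\{y\in\RR^m_{\geq0}\mid y^\top a(V)\leq\dim V
\text{ for all subspaces }V\subseteq\KK^n\}.
\]
It is a polytope because there are finitely many distinct inequalities and
$V=L_k$ gives $y_k\leq1$.

\paragraph{Proof of Theorems~\ref{thm:second} and~\ref{thm:twothirds}.}
We first bound $\cQ(A_L)$ from outside. We then show how to produce points of
$\cP^d(A_L)$, and apply this to the extreme points of the outer bound.

\begin{Lem}\label{lem:outer}
$\cQ(A_L)\subseteq2\,\FMP(L)$.
\end{Lem}

\begin{proof}
Fix a subspace $V$ and let $c:=a(V)$. Take a matrix in $GL_n(\KK)$ whose first
$\dim V$ columns span $V$, and obtain $H$ by multiplying these columns by $t$.
Then $H^{-1}w$ is proper for $w\in\KK^n$, and $tH^{-1}w$ is proper for
$w\in V$. We may assume that $c_k$ of the two vectors $u_k,v_k$ lie in $V$.
Hence $C_k:=t^{c_k}H^{-1}A_k(H^{-1})^\top$ is proper. Now
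\[
A_L[c]^{\{d\}}=(H\otimes I_d)\Bigl(\sum_kC_k\otimes X_k\Bigr)
(H\otimes I_d)^\top,
\]
and $\dmax(H\otimes I_d)\leq d\dim V$. By~\eqref{eqn:CB}
and~\eqref{eqn:bound}, $f_{\cP^d(A_L)}(c)\leq2\dim V$ for every $d$.
Nonnegativity is clear.
\end{proof}

\begin{Lem}\label{lem:inner}
Let $k_1,\ldots,k_s\in[m]$, repetitions allowed, and let
$z_1,\ldots,z_s\in\KK^d$. Suppose that the $2s$ vectors
$u_{k_j}\otimes z_j,\ v_{k_j}\otimes z_j$ form a basis of $V\otimes\KK^d$ for
some subspace $V\subseteq\KK^n$. Then $\frac2d\sum_j\one_{k_j}\in\cP^d(A_L)$.
\end{Lem}

\begin{proof}
Choose $I\subseteq[n]$ so that the coordinate projection $V\to\KK^I$ is
bijective. The images of the $2s$ vectors in $\KK^I\otimes\KK^d$ are the
columns of a nonsingular matrix $N$. The substitution
$X_k\leftarrow x_k\sum_{j:k_j=k}z_jz_j^\top$ turns $A_L[I,I]^{\{d\}}$ into
$N\Omega N^\top$, where $\Omega$ is block diagonal with blocks
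$x_{k_j}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. So it
turns the determinant into $(\det N)^2\prod_jx_{k_j}^2\neq0$. It also turns a
monomial with exponent $e$ into a scalar multiple of the monomial in
$x_1,\ldots,x_m$ with exponent $d\proj_d(e)$. Hence some
$e\in\supp\det A_L[I,I]^{\{d\}}$ has $d\proj_d(e)=2\sum_j\one_{k_j}$.
\end{proof}

The next lemma is the part of~\cite[Theorem 7.2]{CLV} that we need. We prove
it by standard uncrossing and counting; compare the proof
of~\cite[Theorem 1]{GijswijtPap}.

\begin{Lem}\label{lem:flag}
Let $y$ be an extreme point of $\FMP(L)$. Then $2y\in\ZZ^m$, and there are
subspaces $\{0\}=V_0\subset V_1\subset\cdots\subset V_r$ such that
$y^\top a(V_i)=\dim V_i=i$ for all $i$, and $L_k\subseteq V_r$ whenever
$y_k>0$.
\end{Lem}

\begin{proof}
If $y=0$, take $r=0$. Otherwise discard the $L_k$ with $y_k=0$, so that $y$ is
a positive extreme point. Call $V$ {\em tight} if $y^\top a(V)=\dim V$. Since
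$(L_k\cap V)+(L_k\cap W)\subseteq L_k\cap(V+W)$, we have
\begin{equation}\label{eqn:super}
a(V)+a(W)\leq a(V\cap W)+a(V+W).
\end{equation}
If $V$ and $W$ are tight, multiplying by $y^\top$ shows that $V\cap W$ and
$V+W$ are tight and that~\eqref{eqn:super} is an equality.

Take a maximal chain $\{0\}=V_0\subset\cdots\subset V_r$ of tight subspaces,
and let $b_i:=a(V_i)-a(V_{i-1})\in\ZZ^m_{\geq0}$. Then
$y^\top b_i=\dim V_i-\dim V_{i-1}$ is a positive integer. If $W$ is tight,
maximality forces $W\subseteq V_r$ and
$V_{i-1}+(W\cap V_i)\in\{V_{i-1},V_i\}$. Equality in~\eqref{eqn:super} gives
\[
a(W\cap V_i)-a(W\cap V_{i-1})
=a\bigl(V_{i-1}+(W\cap V_i)\bigr)-a(V_{i-1})\in\{0,b_i\}.
\]
Summing over $i$ shows that $a(W)$ is a subsum of $b_1+\cdots+b_r$. Since $y$
is a positive extreme point, the vectors $a(W)$ for tight $W$ span $\RR^m$.
Hence so do $b_1,\ldots,b_r$.

Suppose that $y_k=1$. Then every subspace $W\subseteq L_k$ is tight with
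$a(W)=(\dim W)\one_k$, because the $k$-th term alone attains the bound. So
both $\one_k$ and $2\one_k$ are subsums. The first fact means that some $b_i$
equals $\one_k$. No $b_j$ can then equal $2\one_k$, as $a(V_r)_k\leq2$. So the
second fact means that $\one_k$ occurs twice among $b_1,\ldots,b_r$.

Put $g_k:=2$ if $y_k=1$, and $g_k:=1$ otherwise. The list $b_1,\ldots,b_r$ has
at least $m$ distinct members and a repetition for each $k$ with $y_k=1$.
Therefore $r\geq g^\top\one$. Since $g_k>y_k$ for all $k$, we also have
$g^\top b_i>y^\top b_i\geq1$. Consequently
\[
2r\leq\sum_{i=1}^rg^\top b_i=g^\top a(V_r)\leq2g^\top\one\leq2r,
\]
and equality holds throughout. Thus $V_r$ contains every $L_k$, and
$g^\top b_i=2$ for all $i$. The latter forces $y^\top b_i=1$, so that
$\dim V_i=i$. Finally $2y=g$, because the $b_i$ span $\RR^m$.
\end{proof}

Now fix an extreme point $y$ of $\FMP(L)$ and a chain as in
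Lemma~\ref{lem:flag}. Say that the vectors in $V_i\setminus V_{i-1}$ have
{\em level} $i$. If $y_k>0$, then $\dim(L_k\cap V_i)$ rises from $0$ to $2$ in
steps of at most one, so we can choose $u_k,v_k$ of distinct levels. Join
these two levels by $2y_k$ parallel edges labeled $k$. This defines a loopless
multigraph on $[r]$, in which node $i$ has degree
$2y^\top(a(V_i)-a(V_{i-1}))=2$. Each edge meets at most two others, so the
edges can be colored greedily with three colors, adjacent edges receiving
different colors. Let $E_\gamma\subseteq[m]$ be the set of labels of the edges
of color $\gamma$. Then
\[
2y=\one_{E_1}+\one_{E_2}+\one_{E_3}.
\]

First use the colors separately. The vectors $u_k,v_k$ $(k\in E_\gamma)$ have
distinct levels, and hence are linearly independent. Lemma~\ref{lem:inner}
with $d=1$ gives $2\one_{E_\gamma}\in\cP(A_L)$. Averaging over $\gamma$, we get
\begin{equation}\label{eqn:d1}
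\frac23\cdot2y\in\cP(A_L).
\end{equation}

Next use the colors together. Let $z_1,z_2,z_3\in\KK^2$ be the vectors
$(1,0),(0,1),(1,1)$, any two of which are linearly independent. Consider
\[
u_k\otimes z_\gamma,\quad v_k\otimes z_\gamma
\qquad(\gamma\in[3],\ k\in E_\gamma).
\]
For each $i\in[r]$, exactly two of these vectors have a first factor of level
$i$, and their colors differ. So these two give a basis of
$(V_i/V_{i-1})\otimes\KK^2$, and the whole family is a basis of
$V_r\otimes\KK^2$. Lemma~\ref{lem:inner} with $d=2$ gives
\begin{equation}\label{eqn:d2}
2y\in\cP^2(A_L).
\end{equation}

Since $y$ was an arbitrary extreme point, Lemma~\ref{lem:outer}
and~\eqref{eqn:d2} imply
\[
\cQ(A_L)\subseteq2\,\FMP(L)\subseteq\cP^2(A_L)\subseteq\cP^{\leq2}(A_L)
\subseteq\cQ(A_L),
\]
which proves Theorem~\ref{thm:second}. Lemma~\ref{lem:outer}
and~\eqref{eqn:d1} prove Theorem~\ref{thm:twothirds}. \qed

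\begin{Rem}
The proof recovers the identity $\cQ(A_L)=2\,\FMP(L)$ of~\cite{HIOS}. As each
$E_\gamma$ is a matroid matching, it also shows directly that
$\frac23\FMP(L)$ lies in the matroid matching polytope. Two ideas used above
are borrowed. Substituting a symmetric matrix of rank $2y_k$ for $X_k$ is due
to Oki and Soma~\cite{OkiSoma}. Rounding through matchings in the graph of a
flag is due to Hirai~\cite{Hirai}.
\end{Rem}

\end{document}
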